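\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\vol}{\mathrm{vol}}
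\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[The free boundary barotropic fluid in general relativity]{A short proof of well-posedness for the free boundary barotropic fluid in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Hao, Huo and Miao on local well-posedness, without loss of derivatives, for a barotropic liquid with free boundary coupled to the Einstein equations. The equation of state is general and vorticity is allowed. The gravitational field is evolved by one equation of Maxwell type for the self-dual part of the connection, and the fluid by the time derivative of the Euler equations. One elementary Hilbert space lemma solves both. The original equations are recovered from a $4\times4$ symmetric hyperbolic system and ordinary differential equations.
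\end{abstract}
\maketitle

\section{Introduction}
A body of ideal fluid surrounded by vacuum is described in general relativity by Einstein's equations
\begin{equation}\label{einstein}
R_{\mu\nu}-\tfrac12g^{\alpha\beta}R_{\alpha\beta}\,g_{\mu\nu}=\chi T_{\mu\nu},\qquad T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}.
\end{equation}
Here $\chi$ is the characteristic function of the fluid region $\Omega$ and $u$ is the unit four-velocity. In $\Omega$ one has the conservation laws
\begin{equation}\label{conservation}
\nabla_\mu T^{\mu\nu}=0,\qquad \nabla_\mu(nu^\mu)=0 .
\end{equation}
We consider a barotropic liquid. Thus $p$ is a smooth function of $\rho$ near the range of the data, it vanishes at a positive density, and the sound speed $\eta=(dp/d\rho)^{1/2}$ lies in $(0,1]$. Put
\[
\phi=\int_0^p\frac{dp}{\rho+p},\qquad V=e^\phi u,\qquad \|V\|=e^\phi,\qquad \kappa=\eta^{-2}.
\]
Then $\rho$, $p$, $\kappa$ and the number density $n=(\rho+p)e^{-\phi}$ are functions of $\phi$, and $n'=\kappa n$. On the free boundary $\phi$ vanishes and $u$ is tangent.

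\subsection{Model setup and statement of the main result}
We use the gauge of \cite{MS,HHM}. The coordinates $(t,x)\in[0,T]\times\R^3$ are Lagrangian, so that the four-velocity is $\partial_t$ and $\Omega=[0,T]\times\Omega_0$. The domain $\Omega_0$ is smooth and diffeomorphic to a ball. Let $r$ be the signed distance to $\partial\Omega_0$, positive outside, and let $\nu=dr$. We write $\partial\Omega=[0,T]\times\partial\Omega_0$.

The orthonormal frame $e_I$ is parallel along $\partial_t$, with $V=\Theta^Ie_I$ and $\nabla_{e_I}e_J=\Gamma_{IJ}^Ke_K$. Let $\theta^I$ be the dual coframe, and set
\[
\omega^K{}_J=\Gamma_{IJ}^K\theta^I,\qquad \cR^I{}_J=\tfrac12R^I{}_{JKL}\,\theta^K\wedge\theta^L .
\]
From now on $u=\Theta/\|V\|$ denotes the frame components of the velocity. A dot between frame vectors is the Minkowski product $\mathrm m$. The symbols $d$ and $\partial$ denote spacetime derivatives, while $\dv$, $\curl$ and $\nabla$ without an index are Euclidean spatial operators. We write $y^{(k)}=\partial_t^ky$.

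Outside the fluid the gauge is fixed by extending $\Theta$:
\begin{equation}\label{extension}
\partial_t\Theta=\cE(\partial_t\Theta|_\Omega).
\end{equation}
Here $\cE$ is the usual Sobolev extension by higher order reflection in $r$, followed by a cutoff in $r$. The equations are
\begin{equation}\label{structure}
\begin{gathered}
\theta(\partial_t)=u,\qquad\omega(\partial_t)=0,\qquad \cQ:=d\theta+\omega\wedge\theta=0,\qquad \cR=d\omega+\omega\wedge\omega,\\
R_{IJ}=\chi\big((\rho+p)u_Iu_J+\tfrac12(\rho-p)\mathrm m_{IJ}\big),
\end{gathered}
\end{equation}
together with the Euler equations
\begin{equation}\label{euler}
X:=u_t\cdot\theta+d\phi+\phi_t\,u\cdot\theta=0,\quad \cC:=\kappa\phi_t+\nabla_Iu^I=0\quad\text{in }\Omega,\qquad \phi=0\quad\text{on }\partial\Omega .
\end{equation}
The fields are regular on each side of $\partial\Omega$, and \eqref{structure} holds across $\partial\Omega$ in the sense of distributions. Contracting with $\partial_t$ gives
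\begin{equation}\label{transport}
\theta_t=du+\omega u,\qquad \omega_t=\iota_{\partial_t}\cR .
\end{equation}
These are the transport equations for $e$ and $\Gamma$ in \cite{HHM}, written for the dual frame.

At $t=0$ the frame is positively oriented and nondegenerate up to $\partial\Omega_0$ from both sides, with $e_1,e_2,e_3$ tangent to the slice. The vector $\Theta$ is future timelike, is given outside $\Omega_0$ by a Sobolev extension, and equals $(1,0,0,0)$ for large $x$. We assume the Taylor sign condition
\begin{equation}\label{taylor}
\|V\|\ge1\ \text{ in }\Omega_0,\qquad \|V\|=1\ \text{ and }\ \nabla_I\|V\|^2\nabla^I\|V\|^2\ge c_0^2>0\ \text{ on }\partial\Omega_0 .
\end{equation}
For a field defined on $\R^3$, the notation $H^s$ always means $H^s$ on each side of $\partial\Omega_0$. The regularity conditions are
\begin{equation}\label{regularity}
\begin{aligned}
\partial_t^k\big(\Theta,\ \partial\Theta,\ \partial\partial_t\|V\|^2\big)&\in H^s(\Omega_0),&&2s+k\le K,\\
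\partial_t^k\big(e_I-\partial_I,\ \partial_te_I,\ \Gamma,\ \partial_t\Gamma,\ R\big)&\in H^s,&&2s+k\le K,\\
\partial_t^{k+1}\|V\|^2\in H_0^1(\Omega_0),\qquad \partial_t^kR&\in L^2(\R^3),&&0\le k\le K,\\
\partial_t^{K-1}R&\in H^1,
\end{aligned}
\end{equation}
and
\begin{equation}\label{tracecond}
\nu(e_I)\,\partial_t^{K+1}\Theta^I\in L^2(\partial\Omega_0).
\end{equation}
Their meaning at $t=0$ is recalled in Section \ref{sec:data}.

\begin{theorem}\label{main}
Let $K\ge40$ and suppose that the initial data satisfy \eqref{taylor}--\eqref{tracecond}. Then for some $T>0$ the system \eqref{extension}--\eqref{transport} has a solution with these data which satisfies \eqref{regularity} and \eqref{tracecond} for all $t\in[0,T]$, with uniform bounds. It is the only solution that satisfies \eqref{regularity} with uniform bounds. The metric $g^{\mu\nu}=\mathrm m^{IJ}e_I^\mu e_J^\nu$ and the velocity $u^Ie_I$ satisfy \eqref{einstein} and \eqref{conservation}.
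\end{theorem}

\begin{remark}\label{comparison}
This is Theorem 1.1 of \cite{HHM}, where the extension operator is left unspecified. The wording differs in two places.

(a) Condition \eqref{tracecond} is not listed in that theorem. It is, however, used in the proof there, since the initial energy contains $\|\partial_t^{K+1}\Theta\|_{L^2(\partial\Omega_0)}$, and it is an explicit hypothesis in \cite{MSW}. Remark \ref{necessary} shows that it is necessary for the conclusion. If it is dropped, the data still satisfy all our hypotheses with $K-1$ in place of $K$.

(b) For even $K$, \eqref{regularity} is the list in \cite{HHM}. For odd $K$ that list also contains $e_I-\partial_I,\Gamma\in H^{(K+1)/2}$, which we neither assume nor claim. By Remark \ref{necessary}, propagating it would require one more derivative of the initial vorticity than the list provides.
\end{remark}

\subsection{History and related works}
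The Cauchy problem for Einstein's equations was first solved in \cite{CB}. For Newtonian fluids with a free surface, the Sobolev theory goes back to Wu \cite{Wu1,Wu2} and, with vorticity, to Christodoulou and Lindblad \cite{CL}. Compressible liquids were treated by Nash--Moser iteration in \cite{Lindblad,Trakhinin}, by vanishing viscosity and time-differentiated estimates in \cite{CHS}, and recently by a discrete scheme in \cite{LZ}. For relativistic liquids on a fixed spacetime see \cite{Oliynyk,MSW,GL}. Elastic bodies coupled to gravity are constructed in \cite{AOS}.

The works closest to ours are \cite{MS}, on the hard phase model, and \cite{HHM}. They evolve the curvature by the Bianchi equations. They evolve the fluid by wave equations for $\Theta$ and $\partial_t\|V\|^2$, coupled to a boundary equation as in \cite{MSW}. A large system is then needed to propagate the curvature symmetries and the Euler equations. From these papers we take the gauge, which is related to that of Friedrich \cite{Friedrich}, and the practice of commuting only with $\partial_t$ and counting a space derivative as two time derivatives. We use none of their lemmas.

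Our other ingredients also have precedents. The self-dual form of Einstein's equations is due to Pleba\'nski \cite{Plebanski} and Ashtekar \cite{Ashtekar}, and \cite{CDJM} includes matter. Hyperbolic systems based on it appear in \cite{YS,KS,Shaw}. The variable $\psi$ below is Alinhac's good unknown \cite{Alinhac}, and its energy is the usual linearized energy of a liquid \cite{Lindblad,Trakhinin}. Lemma \ref{abstract} is a simple case of the theories in \cite{Kato,Picard}, and Lemma \ref{ellmaxwell} is a result of the type in \cite{Weber}. We have not found in the literature the use of \eqref{maxwell} across a matter boundary, or the corrected coframe \eqref{corrected}.

\subsection{Main ideas for the proof}
\subsubsection{Equations in the frame}
Complex bivectors split into the two eigenspaces $\Lambda^\pm$ of the Hodge star. These are commuting ideals of the complexified Lorentz algebra. A superscript $+$ denotes projection of the frame indices onto $\Lambda^+$. The spatial one-form $A=\omega^+$ determines $\omega=2\operatorname{Re}A$, and $\cR^+=dA+A\wedge A$.

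Let $\cM$ be the curvature form of the algebraic curvature tensor that has no Weyl part and has Ricci tensor $(\rho+p)u_Iu_J+\frac12(\rho-p)\mathrm m_{IJ}$. Put $\cW=\cR-\chi\cM$. For a solution $\cW$ is the Weyl curvature, so \emph{the two-form $\cW^+$ is self-dual}. This is the only part of Einstein's equations that we evolve.

Write a complex two-form as $dt\wedge E+B$, and identify $B$ with the vector $(B_{23},B_{31},B_{12})$. Label $\Lambda^\pm$ so that self-duality means $B=iE$ in Minkowski space. If $\partial_t$ and $dt$ are timelike, then self-duality means
\[
B=i\epsilon E,\qquad \epsilon=\epsilon(\theta)\ \text{ Hermitian and positive definite}.
\]
Indeed, a self-dual form vanishes if $E=0$ or $B=0$, so $\epsilon$ exists and is invertible. It is Hermitian because a self-dual form has zero wedge product with the conjugate of another. It is positive because the metric can be deformed to the flat one with $\partial_t$ and $dt$ staying timelike. Thus $\cW^+$ is self-dual exactly when
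\begin{equation}\label{maxwell}
\epsilon A_t+i\curl A=\sigma,\qquad \sigma:=-i\,\omega^+\wedge\omega^++\chi\,(\epsilon E_{\cM^+}+iB_{\cM^+}).
\end{equation}
The spatial operator has constant coefficients, and $\chi$ is not differentiated.

For the fluid we differentiate \eqref{euler} once in time. Using only $u\cdot u=-1$, the gauge conditions and \eqref{transport}, we find
\begin{equation}\label{dteuler}
\begin{aligned}
X_t&=u_{tt}\cdot\theta+u_t\cdot(du+\omega u)+d\phi_t+\phi_{tt}\,u\cdot\theta+\phi_t\,u_t\cdot\theta,\\
\cC_t&=\kappa\phi_{tt}+\kappa'\phi_t^2+\nabla_Iu_t^I-\nabla_Iu^J\nabla_Ju^I-R_{IJ}u^Iu^J .
\end{aligned}
\end{equation}
Our unknown is $Z=(w,q,A)$, which stands for $(u,\phi_t,\omega^+)$, with $q=0$ on $\partial\Omega$. Let $\cI=\int_0^t$. A previous iterate $Z^\circ$ defines a \emph{background} by
\[
u=w^\circ/|w^\circ|,\qquad \phi=\phi(0)+\cI q^\circ,\qquad \omega=2\operatorname{Re}A^\circ,\qquad \theta=\theta(0)+\cI(du+\omega u),
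\]
where $|w|^2=-w\cdot w$ and $u$ is extended by \eqref{extension}.

The energy estimate requires $u_t$ to be normal to the boundary. This holds for a solution but not for an iterate, so we correct the coframe. By \eqref{taylor}, $u_t\cdot u_t>0$ near $\partial\Omega_0$ at $t=0$. Fix a cutoff $\zeta(x)$, supported in that region and equal to $1$ on $\partial\Omega_0$, and define in $\Omega$
\begin{equation}\label{corrected}
\vartheta^I=\theta^I-\zeta\,\frac{u_t^I}{u_t\cdot u_t}\,X .
\end{equation}
Since $X(\partial_t)=0$, we have $\vartheta(\partial_t)=u$. On $\partial\Omega$,
\begin{equation}\label{normal}
u_t\cdot\vartheta=-d\phi=\beta\nu,
\end{equation}
and $\beta>0$ for short time by \eqref{taylor}. Let $\tilde e_I$ and $\tilde g$ be the frame and metric of $\vartheta$, and put $u^\flat=u\cdot\vartheta$. The next iterate solves
\begin{equation}\label{system}
\cL Z:=\begin{pmatrix}w_{tt}\cdot\vartheta+u_t\cdot dw+dq+q_tu^\flat\\ \kappa q_t+\tilde e_Iw_t^I\\ \epsilon A_t+i\curl A\end{pmatrix}
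=S:=\begin{pmatrix}f\\ h\\ \sigma\end{pmatrix}.
\end{equation}
The first two rows are imposed in $\Omega$ and the third on $[0,T]\times\R^3$. The sources are computed from the background by \eqref{maxwell} and
\[
f=-u_t\cdot\omega u-\phi_t\,u_t\cdot\vartheta,\qquad
h=\tfrac12(\rho+3p)-\kappa'\phi_t^2-\omega^I{}_J(e_I)u_t^J+\nabla_Iu^J\nabla_Ju^I .
\]
A solution of \eqref{extension}--\eqref{transport} solves \eqref{system} with $Z^\circ=Z$ and $\vartheta=\theta$.

\subsubsection{A priori estimates}
Both parts of \eqref{system} reduce to the form $MU_t+\cD U=\cdots$, with $M$ positive and $\cD$ a fixed skew-adjoint operator. After commuting with $\partial_t$, only one kind of term is too rough to be an interior source, namely a multiple of $\partial w$ in the second row. It is a divergence, so it can be moved to the boundary, where the trace inequality \eqref{trace} controls it. Space derivatives are then recovered from div--curl estimates.

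\subsubsection{The iteration}
We iterate at one fixed level of regularity, starting from the Taylor polynomial of the data. All corrections then have zero data. Once the fixed point is known to solve the original equations, its regularity is raised to level $K$ one step at a time.

\subsection{The initial data}\label{sec:data}
The data are the values of $\Theta,e,\Gamma,R$ at $t=0$, subject to the constraint equations. Time derivatives at $t=0$ are the formal ones, computed from the equations on each side of the boundary. Thus \eqref{extension}--\eqref{transport} hold at $t=0$ together with their time derivatives, which is the purpose of the vanishing conditions in \cite{HHM}. The condition $\partial_t^kR\in L^2(\R^3)$ says that no surface term arises, so that $\curl A^{(k)}\in L^2(\R^3)$ for $k\le K$.

At $t=0$ we have $u^{(k)}\in H^1$ for $k\le K$, and at the next order
\begin{equation}\label{topdata}
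e_I^i\,\partial_i\big(u^{(K+1)}\big)^I,\qquad \curl\big(u^{(K+1)}\cdot\theta\big),\qquad \nabla\big(u\cdot u^{(K+1)}\big)\ \in L^2(\Omega_0).
\end{equation}
Indeed, $X^{(K+1)}=0$ gives $u^{(K+2)}\in L^2$, and then $\cC^{(K+1)}=0$ gives the first claim. The equation $X^{(K)}=0$ writes $u^{(K+1)}\cdot\theta$ as the sum of a gradient, an $H^1$ form, and Lipschitz multiples of the forms $\theta^{(K)}$. Since $d\theta^{(K)}=-(\omega\wedge\theta)^{(K)}\in L^2$, the second claim follows. The third comes from differentiating $u\cdot u=-1$. In particular the normal trace in \eqref{tracecond} is defined.

Finally, let
\[
Z^a=\sum_{j\le17}\frac{t^j}{j!}\big(u^{(j)},\phi^{(j+1)},A^{(j)}\big)\big|_{t=0}.
\]
Its coefficients lie in $H^{12}$ because $K\ge40$.

\subsection{Outline of the paper}
Section \ref{sec2} contains the estimates for \eqref{system}. In Section \ref{sec3} we solve the linear problem and prove Theorem \ref{main}.

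\section{A priori estimates}\label{sec2}
Throughout, $T\le1$. Let $\cY^m$ be the space with norm
\[
\|y\|_m=\sum_{2s+k\le m}\|y^{(k)}\|_{L^\infty(0,T;H^s)} .
\]
Since $H^2\subset L^\infty$, elements of $\cY^4$ are bounded. By Leibniz's rule,
\begin{equation}\label{product}
\|cy\|_m\lesssim\|c\|_{\max(m,7)}\|y\|_m ,
\end{equation}
and smooth functions act on $\cY^m$ for $m\ge7$. In the exterior, coefficients are measured after subtracting their constant value at infinity. The operator $\cI$ is bounded on $\cY^m$, and
\begin{equation}\label{smallT}
\|y\|_m\le T\|y_t\|_m\qquad\text{if }y^{(k)}(0)=0\text{ for }k\le m .
\end{equation}

Let $\cX^m$ be the space of $Z=(w,q,A)$ with $q|_{\partial\Omega}=0$ and
\[
\|Z\|_{\cX^m}=\|(w,\partial w,w_{tt},q,\partial q)\|_m+\|(A,A_t,\curl A)\|_m<\infty,
\]
where $\curl A$ is taken in distributions on $\R^3$. Put $\cX=\cX^0$. The \emph{data} of $Z\in\cX$ are $(w,w_t,q,A)|_{t=0}$. Let $\cX_0^m$ consist of those $Z\in\cX^m$ for which $Z^{(k)}$ has zero data for all $k\le m$.

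To count derivatives we assign \emph{orders} as follows, and let each $\partial_t$ raise the order by one:
\begin{equation}\label{orders}
w,\,u,\,\phi:\ -2;\qquad q,\,A,\,\nabla\phi,\,\theta,\,\omega:\ -1;\qquad \nabla w,\,\nabla u,\,\nabla q,\,d\theta,\,d\omega:\ 0 .
\end{equation}
If $Z,Z^\circ\in\cX^m$ with $7\le m\le K$, then quantities of order $j\in[0,m]$ lie in $\cY^{m-j}$, and those of negative order lie in $\cY^m$. For $d\theta$ this follows from $\partial_td\theta=d(\omega u)$ and $\cQ|_{t=0}=0$. We write $\mathbf c$ for the background quantities of negative order. The coefficients of $\cL$, as well as $f$ and $\sigma$, are smooth functions of $\mathbf c$ on each side of the boundary, while $h$ also depends on $\partial u$.

Fix $m_0=15$ and set
\[
\cB=\{Z^a+Y:\ Y\in\cX_0^{m_0},\ \|Y\|_{\cX^{m_0}}\le1\}.
\]
For $Z^\circ\in\cB$ and $T$ small, $\theta,\vartheta,\beta,\kappa$ stay close to their initial values. We assume this from now on. Constants are uniform over $\cB$ and independent of $T$. The goal of this section is the following estimate.

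\begin{proposition}\label{apriori}
If $T$ is small, $Z^\circ\in\cB$, and $Z\in Z^a+\cX_0^{m_0}$ solves \eqref{system}, then
\[
\|Z-Z^a\|_{\cX^{m_0}}\le CT .
\]
\end{proposition}

\subsection{Energy identities}
A \emph{source} is a triple $S=(f,h,\sigma)$ with a decomposition $h=h_0+\dv F$. Let $\cF$ be the space of sources with norm
\[
\|S\|_\cF=\|(f,h_0,\sigma)\|_1+\|\cI\,df\|_0+\|(F,\partial F,F_{tt})\|_0 .
\]
We say that $S$ \emph{vanishes initially} if $f,h_0,\sigma,F,F_t$ vanish at $t=0$.

We shall use the anisotropic trace inequality (cf.\ \cite{LM})
\begin{equation}\label{trace}
\|F_t\|_{L^2(\partial\Omega)}\le C\big(\|F\|_{L^2(0,T;H^1)}+\|F\|_{H^2(0,T;L^2)}\big).
\end{equation}
To prove it, extend $F$ in time and apply $\|v\|_{L^2(\partial\Omega_0)}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$ to its Fourier transform in $t$. If $F=F_t=0$ at $t=0$, we may extend by zero to the past, so in that case $C$ is independent of $T$.

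Call a function \emph{regular} if it is bounded together with two derivatives on each side of $\partial\Omega$. The letter $c$ stands for any regular function. Background quantities of order at most $3$ are regular, and so are their first derivatives. A real-linear operator $\cP$ acting on $Z$ is \emph{subordinate} if its three rows are built from the following terms by sums, by multiplication with regular functions, and by $\cI$.
\begin{enumerate}
\item In the first row: $w^I$, $w^I_t$ or $q$ times a regular one-form, and the one-forms $A^{IJ}$, $\overline{A^{IJ}}$, $\cI(c\,dw^I)$, $\cI(c\,dq)$.
\item In the second row: the components of these forms, and $\partial w$.
\item In the third row: the components of these forms (those containing $w$ or $q$ being extended by zero), and $\cI\big(c\,\partial^j\cE(cw+c\,\cI q)\big)$ with $j\le1$.
\end{enumerate}

\begin{lemma}\label{subordinate}
A subordinate $\cP$ is bounded from $\cX$ to $\cF$. If $Z$ has zero data, then $\cP Z$ vanishes initially. If moreover the time derivatives of the coefficients are regular, then $\cI\cP Z_t=\cP'Z$ with $\cP'$ subordinate.
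\end{lemma}
\begin{proof}
Every listed term except $\partial w$ lies in $\cY^1$, and
\[
c^\mu\partial_\mu w=\partial_i(c^iw)+c^0w_t-(\partial_ic^i)w .
\]
The exterior derivatives of the forms in (1) lie in $\cY^0$, apart from terms containing $\nabla w_t$. Those terms, and the last assertion, are handled by
\begin{equation}\label{ibp}
\cI(cy_t)=cy-(cy)|_{t=0}-\cI(c_ty).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{abstract}
Let $\cD$ be skew-adjoint on a Hilbert space $\cH$. Let $M(t)$ and $B(t)$ be bounded operators, Lipschitz in $t$, with $M$ self-adjoint and uniformly positive. For $U_0\in\dom\cD$ and $G\in W^{1,1}(0,T;\cH)$, the problem
\[
MU_t+\cD U=BU+G,\qquad U(0)=U_0,
\]
has a unique solution in $H^1(0,T;\cH)\cap L^2(0,T;\dom\cD)$. It satisfies
\[
\sup_t\big(\|U\|+\|U_t\|+\|\cD U\|\big)\le C\big(\|U_0\|+\|\cD U_0\|+\|G(0)\|+\|G_t\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
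Uniqueness follows from the identity
\[
\partial_t\langle MU,U\rangle=\langle M_tU,U\rangle+2\operatorname{Re}\langle BU+G,U\rangle .
\]
For existence, replace $\cD$ by its bounded spectral truncations and solve the resulting ordinary differential equations. The identity applies to $U$, and also to $U_t$, which solves the same equation with right side $(B-M_t)U_t+B_tU+G_t$. This gives the estimate uniformly in the truncation, and a weak limit is the solution.
\end{proof}

Given $(w,q)$, put
\[
\xi=w\cdot\vartheta,\qquad W^\mu=\tilde e_I^\mu w^I=\tilde g^{\mu\alpha}\xi_\alpha,\qquad \psi=q+u_t\cdot w .
\]
The operators $\dv$ and $\curl$ act on the spatial components. By \eqref{normal}, the boundary condition $q=0$ is equivalent to
\begin{equation}\label{bc}
\psi=\beta\,\nu_iW^i\quad\text{on }\partial\Omega .
\end{equation}

\begin{lemma}\label{divcurl}
At a fixed time, if the right side below is finite, then $\xi\in H^1(\Omega_0)$ and
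\[
\|\xi\|_{H^1}\lesssim\|(\xi,\nabla\xi_0,\curl\xi,\dv W)\|_{L^2}+\|\nu_iW^i\|_{H^{1/2}(\partial\Omega_0)} .
\]
\end{lemma}
\begin{proof}
A divergence-free $L^2$ field on $\Omega_0$ is the curl of an $H^1$ field, with a corresponding bound \cite[Ch.~I, \S3]{GR}. Hence $\xi_i=\xi_i'+\partial_i\pi$ with $\|\xi'\|_{H^1}\lesssim\|\curl\xi\|_{L^2}$. The matrix $\tilde g^{ij}$ is positive because $\partial_t$ is timelike. So $\pi$ solves a Neumann problem for $\partial_i\tilde g^{ij}\partial_j$ with data in $L^2\times H^{1/2}$, and the $H^2$ estimate for that problem proves the lemma.
\end{proof}

Define the model operator
\[
\cL_0Z=\big(\xi_{tt}+d\psi+\partial_t(\psi u^\flat),\ \ \kappa\psi_t+\partial_\mu W_t^\mu,\ \ \epsilon A_t+i\curl A\big).
\]
Expanding, and using $u_t\cdot dw=d(u_t\cdot w)-w\cdot du_t$, one sees that $\cL-\cL_0$ is subordinate. We call data \emph{admissible} if
\[
w\in H^1,\quad q\in H_0^1,\quad A,\ \curl A,\ \xi_t,\ \nabla\partial_t\xi_0,\ \curl\xi_t,\ \dv W_t\in L^2,\quad \nu_iW_t^i\in L^2(\partial\Omega_0).
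\]

\begin{lemma}\label{model}
For $S\in\cF$ and admissible data, $\cL_0Z=S$ has a unique solution $Z\in\cX$. If the data are zero and $S$ vanishes initially, then
\begin{equation}\label{basic}
\|Z\|_\cX\le CT\|S\|_\cF .
\end{equation}
\end{lemma}
\begin{proof}
For the third row, apply Lemma \ref{abstract} with $M=\epsilon$ and $\cD=i\curl$ on $L^2(\R^3)$.

Since $u_0^\flat=-1$, the $dt$ component of the first row is $\partial_t^2\xi_0=f_0$. This determines $\xi_0$. With $\gamma_{ij}=\tilde g_{ij}+u_i^\flat u_j^\flat$ we have
\[
\xi_i=\gamma_{ij}W^j-u_i^\flat\xi_0,\qquad W^0=u_i^\flat W^i-\xi_0 .
\]
Put $P^i=W_t^i-F^i$ and $z=\psi|_{\partial\Omega}$. The remaining equations and the time derivative of \eqref{bc} become
\begin{equation}\label{firstorder}
\begin{aligned}
\gamma_{ij}P_t^j+u_i^\flat\psi_t+\partial_i\psi&=\cdots,&\qquad \partial_t(z/\beta)-\nu_iP^i&=\nu_iF^i,\\
u_j^\flat P_t^j+\kappa\psi_t+\dv P&=\cdots,& W_t^i&=P^i+F^i .
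\end{aligned}
\end{equation}
The dots are regular multiples of $P,\psi,W^i$ and of the known functions $f,h_0,F,F_t,\xi_0,\partial_t\xi_0$, all of which lie in $\cY^1$. The term $\dv F$ has cancelled. The boundary source lies in $H^1(0,T;L^2(\partial\Omega_0))$ by \eqref{trace}.

This is a system of the type in Lemma \ref{abstract} for $U=(P,\psi,z,W^i)$, with all components in $L^2$. Its operator $M$ is positive. Indeed, on $(P,\psi)$ its quadratic form is
\[
\tilde g_{ij}P^iP^j+(u_i^\flat P^i+\psi)^2+(\kappa-1)\psi^2,
\]
which is definite at $t=0$ and hence for short time, and on $z$ it is $z^2/\beta$. The spatial part is
\[
\cD U=(\nabla\psi,\ \dv P,\ -\nu_iP^i,\ 0),
\]
on the domain where $\psi\in H^1$, $z=\psi|_{\partial\Omega_0}$, $\dv P\in L^2$ and $\nu_iP^i\in L^2(\partial\Omega_0)$. It is skew-symmetric by Green's formula. Eliminating $P$ from $(1\pm\cD)U=G$ gives a coercive problem for the form $\int_{\Omega_0}(|\nabla\psi|^2+\psi^2)+\int_{\partial\Omega_0}\psi^2$. So $1\pm\cD$ is onto, and $\cD$ is skew-adjoint.

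Admissible data give $U(0)\in\dom\cD$. Lemma \ref{abstract} therefore yields a solution with $W_{tt},\psi,\partial\psi\in\cY^0$, and integrating the equation for $z$ gives \eqref{bc}. It remains to bound $\nabla w$. The equations give
\[
\partial_t\dv W=\dv P+\dv F,\qquad \partial_t^2\nabla\xi_0=\nabla f_0,\qquad \partial_t\curl(\xi_t+\psi u^\flat)=\curl f .
\]
Both $\cI\nabla f_0$ and $\cI\curl f$ are bounded by $\|S\|_\cF$. Thus $\dv W$, $\nabla\xi_0$ and $\curl\xi$ have time derivatives in $\cY^0$. By Lemma \ref{divcurl} and \eqref{bc}, $w\in L^\infty H^1$, so $Z\in\cX$.

Conversely, by \eqref{trace} any solution in $\cX$ gives a $U$ in the uniqueness class of Lemma \ref{abstract}. Finally, suppose the data are zero and $S$ vanishes initially. Then $G(0)=0$ and $\|G_t\|_{L^1}\le CT\|S\|_\cF$. The quantities $F_t$, $\dv W$, $\nabla\xi_0$, $\curl\xi$ are time integrals of functions bounded by $C\|S\|_\cF$. This proves \eqref{basic}.
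\end{proof}

For small $T$, subordinate terms can be absorbed in \eqref{basic}. Hence \eqref{basic} also holds for solutions of $\cL Z=\cP Z+S$ with $\cP$ subordinate.

\subsection{Higher order equations}
We treat two situations together.
\begin{itemize}
\item[(L)] Here $Z^\circ\in\cB$ and $1\le m\le m_0$. The unknown is $Y=Z-Z^a\in\cX_0^{m-1}$, which solves $\cL Y=\tilde S:=S-\cL Z^a$.
\item[(N)] Here $m_0<m\le K$, and $Y=Z=Z^\circ\in\cX^{m-1}$ comes from a solution of \eqref{extension}--\eqref{transport}. We put $\tilde S=S$.
\end{itemize}
In case (L), the time derivatives of $\tilde S$ at $t=0$ up to order $m_0$ involve only the formal derivatives of Section \ref{sec:data}. These solve the equations, so by \eqref{orders}
\begin{equation}\label{residual}
\tilde S^{(k)}|_{t=0}=0\quad(k\le m_0),\qquad \|(\tilde f_t,\tilde h,\tilde\sigma_t)\|_{m_0}+\|d\tilde f\|_{m_0-1}\le C .
\end{equation}

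\begin{lemma}\label{higher}
In both cases we have, in the sense of distributions,
\[
\cL Y^{(m)}=\cP Y^{(m)}+S_m,
\]
with $\cP$ subordinate and $S_m\in\cF$. In case (L), $S_m$ vanishes initially and $\|S_m\|_\cF\le C(1+\|Y\|_{\cX^{m-1}})$. Also $\tilde S$ itself lies in $\cF$ and vanishes initially.
\end{lemma}
\begin{proof}
Write $Y=(w,q,A)$. Apply $\partial_t^m$ and move all terms except $\cL Y^{(m)}$ to the right. Up to a smooth function of $\mathbf c$, each term is a product of time derivatives of the quantities \eqref{orders}. Every factor has order at most $m-1$, except for $\partial w^{(m)}$ and $\partial u^{(m)}$ in the second row. In the first row, each term is a scalar times a time derivative of $\theta$, $\omega$, $d\phi$ or an exact form.

We place in $\cP$ the terms having a factor of order at least $m-1$ that comes from $Y$. In case (N) the background counts as coming from $Y$. The other factors in such a term have order at most $1$, so they are regular. The high factor is one of
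\[
\partial w^{(m)},\quad w^{(m+1)},\quad q^{(m)},\quad A^{(m)},\quad dw^{(m-1)},\quad d\phi^{(m)},\quad \theta^{(m)} .
\]
The first four are subordinate in $Y^{(m)}$. The next two equal $\cI dw^{(m)}$ and $\cI dq^{(m)}$ plus their initial values, which we place in $S_m$. The last equals $du^{(m-1)}$ up to lower order terms. In $\Omega$ this has just been treated. Outside $\Omega$, \eqref{extension} shows that it equals $c\,\cI\,d\cE(e^\phi w^{(m)})$ up to terms in $\cY^1$.

In the remaining terms, factors from $Y$ have order at most $m-2$. To bound the norm in $\cF$ we apply $\partial_t$, and in the first row also $\cI d$. The first operation leaves these orders at most $m-1$. The operator $d$ raises the order of one factor by at most two. A resulting factor of order $m$ is the time derivative of one of order $m-1$, and \eqref{ibp} removes that derivative. In case (L) the same reasoning leaves background factors of order at most $m_0$. The one exception is the term $c\,\partial(w^\circ-w^a)^{(m)}$ in the second row, which we write as a divergence as in Lemma \ref{subordinate}.

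We are left with products whose positive orders add up to at most $m+2$. In case (N), factors of order at most $m-5$ are bounded, so at most one factor is unbounded and the product lies in $L^\infty L^2$. In case (L) there is at most one factor from $Y$. If its order exceeds $m-5$, the other factors have order at most $6$ and are bounded. Otherwise it is bounded, and so are all but at most one of the others. This proves the bound. Initial vanishing follows from \eqref{residual} and $Y\in\cX_0^{m-1}$. The argument for $\tilde S$ is the same with $m=0$.
\end{proof}

\subsection{Elliptic estimates}
Fix finitely many smooth vector fields on $\R^3$, bounded with all derivatives, with two properties. In the collar used by $\cE$ they are tangent to the level sets of $r$ and independent of $r$. They span uniformly outside a larger collar, and together with $\partial_r$ they span inside it. Let $\Delta$ denote a difference quotient along the flow of one of them, defined by pull-back. It preserves $\Omega_0$ and commutes with $d$ and with $\cE$.

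\begin{lemma}\label{ellfluid}
Fix a time and suppose that $\vartheta,u_t\in H^{\max(s,4)}$. For $w\in H^1$ and $q\in H_0^1$ set
\[
\sfa=u_t\cdot dw+dq,\qquad \sfb=dw^I\wedge\vartheta_I,\qquad \sfc=\tilde e_Iw^I .
\]
Then
\[
\|(w,q)\|_{H^{s+1}}\lesssim\|(\sfa,\sfb,\sfc,w,w_t,q)\|_{H^s},
\]
and the left side is finite whenever the right side is.
\end{lemma}
\begin{proof}
Let $s=0$. Up to terms bounded by $w$ and $w_t$, the form $\sfb$ controls $\nabla\xi_0$ and $\curl\xi$, the function $\sfc$ controls $\dv W$, and $\sfa$ controls $\nabla\psi$. The estimate follows from \eqref{bc} and Lemma \ref{divcurl}.

For $s\ge1$, apply the case $s-1$ to $(\Delta w,\Delta q)$. The commutators are bounded in $H^{s-1}$ by $\|(\partial w,\partial q)\|_{H^{s-1}}$. This bounds the tangential derivatives in $H^s$. Since $\nu$ is spacelike, $\nu\wedge\xi=0$ and $\tilde g(\nu,\xi)=0$ force $\xi=0$. So $\sfb$ and $\sfc$ determine $\partial_rw$ in terms of the other derivatives, and then $\sfa$ determines $\partial_rq$.
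\end{proof}

\begin{lemma}\label{ellmaxwell}
Let $s\ge1$ and $\epsilon-1\in H^{\max(s,4)}$. Suppose that $E\in L^2$ satisfies $\curl E=j$ and $\dv(\epsilon E-\sigma)=0$ in distributions on $\R^3$. Then, with the same convention,
\[
\|E\|_{H^s}\lesssim\|j\|_{H^{s-1}}+\|\sigma\|_{H^s}+\|E\|_{L^2}.
\]
\end{lemma}
\begin{proof}
We have $\dv(\epsilon\Delta E-\sigma')=0$ with $\|\sigma'\|_{H^{s-1}}\lesssim\|\sigma\|_{H^s}+\|E\|_{H^{s-1}}$. Let $s=1$. By Cartan's formula, $\Delta E=E'+\nabla\pi$ with $\|E'\|_{L^2}\lesssim\|j\|_{L^2}$. Testing the divergence equation with $\bar\pi$ bounds $\Delta E$ in $L^2$. For $s>1$, apply the case $s-1$ to $\Delta E$ instead. On each side of the boundary, the equations then give $\nu\times\partial_rE$ and $\nu\cdot\epsilon\partial_rE$. These determine $\partial_rE$ because $\epsilon$ is positive.
\end{proof}

\begin{proposition}\label{ladder}
In case (L) or (N), if $Y^{(m)}\in\cX$, then $Y\in\cX^m$. In case (L) with $m=m_0$,
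\[
\|Y\|_{\cX^m}\le C\big(\|Y^{(m)}\|_\cX+\|Y\|_{\cX^{m-1}}+T\big).
\]
\end{proposition}
\begin{proof}
We may assume $m\ge2$. Write $Y=(w,q,A)$ and drop the tildes from $\tilde S$. We must show that $(w,q)^{(k)}\in L^\infty H^{s+1}$ and $A_t^{(k)}\in L^\infty H^s$ for $2s+k=m$. The other terms of the norm then follow, with $\curl A$ given by the third row. The case $s=0$ is the hypothesis.

\textbf{Step 1: the divergence and the curl.} The equations give
\begin{equation}\label{ac}
\sfa=f-w_{tt}\cdot\vartheta-q_tu^\flat,\qquad \sfc_t=h-\kappa q_t+(\partial_t\tilde e_I)w^I,\qquad \dv(\epsilon A_t-\sigma)=0 .
\end{equation}
In case (L), apply $d$ to the first row. With $\sfb'=\sfb_t-2\,dw\wedge\vartheta_t+dq\wedge u^\flat$ we get
\begin{equation}\label{curlL}
\sfb'_t=df-dw\wedge\vartheta_{tt}-w_{tt}\cdot d\vartheta-du_t\wedge dw+dq\wedge u_t^\flat-q_t\,du^\flat .
\end{equation}
Here $\sfb'(0)=0$, and the coefficients have order at most $1$, so they lie in $\cY^{m_0-1}$.

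In case (N), $X=0$ gives $\partial_t(e^\phi u^\flat)=-d(e^\phi)$. So the vorticity $\varpi=d(e^\phi u^\flat)$ is independent of $t$, and it lies in $H^{\lfloor K/2\rfloor}$. From $\cQ=0$ and $\cC=0$ we obtain
\begin{equation}\label{curlN}
\sfb=e^{-\phi}\varpi-d\phi\wedge u^\flat+u\cdot(\omega\wedge\theta),\qquad \sfc=-\kappa q-\omega^I{}_J(e_I)u^J .
\end{equation}
In both cases it follows that $\sfb_t,\sfc_t,f_t,\sigma_t\in\cY^{m-1}$. In case (L), \eqref{smallT} and \eqref{residual} bound their norms by $C(\|Y\|_{\cX^{m-1}}+T)$, and they bound $\|\sigma\|_m$ by $CT$.

\textbf{Step 2: $k\ge1$.} We induct on $s$, applying Lemma \ref{ellfluid} to $(w,q)^{(k)}$ and Lemma \ref{ellmaxwell} to $A_t^{(k)}$. The functions $\sfb^{(k)},\sfc^{(k)},f^{(k)},\sigma^{(k)}$ lie in $H^s$ by Step 1. The function $w^{(k+2)}$ in $\sfa^{(k)}$ lies in $H^s$ by the case $(s-1,k+2)$. The norm $\|Y\|_{\cX^{m-1}}$ controls $w^{(k+1)}$ and $q^{(k+1)}$ in $H^s$, and $\curl A_t^{(k)}$ in $H^{s-1}$. By \eqref{product} it also controls the commutators of $\partial_t^k$ with the coefficients, since $\mathbf c_t\in\cY^{\max(m-1,7)}$. This completes the proof for odd $m$, including the estimate for $m=m_0$.

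\textbf{Step 3: $k=0$ and $m=2s$.} We now know that $w,w_t,w_{tt},q,q_t\in L^\infty H^s$ and $\curl A_t\in L^\infty H^{s-1}$. In case (N) put
\[
\mathbf y=(\nabla w,\nabla q,A_t),\qquad \mathbf h=(\nabla\phi,\theta,\omega).
\]
In case (L), Lemma \ref{ellmaxwell} applies directly to $A_t$, and we put $\mathbf y=(\nabla w,\nabla q)$ and $\mathbf h=(\sfb,\sfb',\sfc)$. In both cases $\mathbf y,\mathbf h\in L^\infty H^{s-1}$ and $\mathbf h(0)\in H^s$.

By \eqref{ac}--\eqref{curlN}, the coefficients and right sides of the elliptic systems are smooth functions of $\mathbf h$ and of known $H^s$ functions. By \eqref{transport}, \eqref{ac} and \eqref{curlL}, $\mathbf h_t$ is a smooth function of the same quantities and of $\mathbf y$. Outside the fluid it also depends on $\partial\Theta$, which is given by \eqref{extension}. In case (L) the dependence on $(\mathbf y,\mathbf h)$ is affine, with coefficients in $H^7$.

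Apply the two lemmas at order $s-1$ to the difference quotients, and recall that $\Delta$ commutes with $\cE$. We obtain
\[
\|\Delta\mathbf y\|_{H^{s-1}}\lesssim1+\|\Delta\mathbf h\|_{H^{s-1}},\qquad
\|\Delta\mathbf h\|_{H^{s-1}}\lesssim1+\cI\|(\Delta\mathbf y,\Delta\mathbf h)\|_{H^{s-1}} .
\]
By Gronwall's inequality, all derivatives of $(\mathbf y,\mathbf h)$ of order $s$ lie in $L^\infty L^2$, except possibly $\partial_r^s$ in the collar. Solving for the normal derivatives as in the two lemmas gives, modulo $L^\infty L^2$,
\[
\partial_r^s\mathbf y=c\,\partial_r^s\mathbf h,\qquad \partial_t\partial_r^s\mathbf h=c\,\partial_r^s\mathbf h .
\]
These identities hold in $H^{-1}$ with Lipschitz matrices $c$. Duhamel's formula shows that $\partial_r^s\mathbf h\in L^\infty L^2$, and hence the same holds for $\partial_r^s\mathbf y$. We argue first inside $\Omega_0$, and then outside, where $\partial\Theta$ is by then known to lie in $H^s$.
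\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Let $Y=Z-Z^a$ and $m=m_0$. By Lemma \ref{higher} and \eqref{basic},
\[
\|Y^{(m)}\|_\cX\le CT(1+\|Y\|_{\cX^m}),
\]
and by \eqref{smallT}, $\|Y\|_{\cX^{m-1}}\le T\|Y\|_{\cX^m}$. Proposition \ref{ladder} gives $\|Y\|_{\cX^m}\le CT(1+\|Y\|_{\cX^m})$, which proves the claim for small $T$.\qed

\section{Linear theory and iteration}\label{sec3}
\subsection{The linear existence theory}
\begin{proposition}\label{linear}
Let $\cP$ be subordinate, and let $T$ be small in terms of the coefficients of $\cL$ and $\cP$. For $S\in\cF$ and admissible data, $\cL Z=\cP Z+S$ has a unique solution in $\cX$.
\end{proposition}
\begin{proof}
Write the equation as $\cL_0Z=(\cP+\cL_0-\cL)Z+S$. By Lemmas \ref{subordinate} and \ref{model}, solving for the left side defines a contraction on the nonempty set of $Z\in\cX$ with the given data.
\end{proof}

\subsection{Higher regularity}
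The \emph{formal data} of $Y^{(k)}$ are zero in case (L). In case (N) they are given by the formal derivatives of Section \ref{sec:data}. They are admissible for all $k\le K$. For $k=K$ this is where \eqref{topdata} and \eqref{tracecond} are used.

\begin{proposition}\label{upgrade}
In case (L) or (N), suppose that $Y^{(k)}$ takes its formal data for $k<m$. If $T$ is small, then $Y\in\cX^m$ and $Y^{(m)}$ takes its formal data.
\end{proposition}
\begin{proof}
Let $\hat Y\in\cX$ solve the equation of Lemma \ref{higher} with the formal data of $Y^{(m)}$, and put
\[
N=Y^{(m-1)}-Y^{(m-1)}(0)-\cI\hat Y .
\]
Then $N\in\cX$ has zero data, and $\cL N_t=\cP N_t$.

We claim that $\cL N$ vanishes at $t=0$. Indeed, $\cL Y^{(m-1)}$ equals the right side of the system differentiated $m-1$ times. That right side is weakly continuous in time and takes its formal value at $t=0$. The same value is taken by $\cL(Y^{(m-1)}(0)+\cI\hat Y)$, because the formal derivatives solve the equations.

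Let $\cL_t$ be $\cL$ with its coefficients differentiated in time. Integration gives
\[
\cL N=\cI(\cL_tN+\cP N_t).
\]
The right side is subordinate in $N$, by \eqref{ibp} and Lemma \ref{subordinate}. So $N=0$ by Proposition \ref{linear}, and $Y^{(m)}=\hat Y\in\cX$. Now apply Proposition \ref{ladder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the iteration is bounded.} Let $Z^\circ\in\cB$. By Proposition \ref{linear}, $\cL Y=\tilde S$ has a solution with zero data. By Proposition \ref{upgrade}, applied $m_0$ times, it lies in $\cX_0^{m_0}$. By Proposition \ref{apriori}, $Z=Z^a+Y$ lies in $\cB$ if $T$ is small. This defines a map $Z^\circ\mapsto Z$ of $\cB$ into itself.

\textbf{Step 2: it converges.} Take two elements of $\cB$, marking the second with a prime, and write $\delta$ for differences. Then
\[
\cL\,\delta Z=\delta S-(\delta\cL)Z' .
\]
In $\Omega$ we have
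\[
\delta u=c\,\delta w^\circ,\quad \delta\phi=\cI\delta q^\circ,\quad \delta\omega=2\operatorname{Re}\delta A^\circ,\quad \delta\theta=\cI\big(d\delta u+\delta(\omega u)\big),
\]
and outside $\Omega$ we have $\delta u=c\,\cE(c\,\delta w^\circ+c\,\cI\delta q^\circ)$. By the mean value theorem, $\delta S-(\delta\cL)Z'$ is therefore subordinate in $\delta Z^\circ$. So \eqref{basic} gives $\|\delta Z\|_\cX\le CT\|\delta Z^\circ\|_\cX$. The set $\cB$ is closed in $\cX$ by weak compactness. Hence for small $T$ there is a fixed point $Z\in\cB$.

\textbf{Step 3: the fixed point solves the original equations.} The $dt$ component of the first row of \eqref{system} reads $\partial_t(u\cdot w_t)=0$. Since $u\cdot w_t=-\partial_t|w|$, we get $|w|=1$ and $w=u$. Comparing the first row with \eqref{dteuler}, we find
\[
X_t=(u_{tt}+\phi_tu_t)\cdot(\theta-\vartheta)=cX .
\]
Thus $X=0$ and $\vartheta=\theta$. The second row now says
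\begin{equation}\label{odeC}
\cC_t=-\mathrm{Ric}[\cW](u,u),
\end{equation}
where $\cR$ is the curvature of $\omega$ and $\mathrm{Ric}[\cW]$ is the Ricci contraction of $\cW=\cR-\chi\cM$. The definition of $\theta$ gives $\iota_{\partial_t}\cQ=0$. Let $\mathrm D$ be the covariant exterior derivative. Since $\mathrm D\cQ=\cR\wedge\theta$ and $\cM\wedge\theta=0$, on each side of the boundary
\begin{equation}\label{odeQ}
\cQ_t=\iota_{\partial_t}(\cW\wedge\theta).
\end{equation}

Let $\vol$ be the volume form of $\theta$ and $\vol_J=\iota_{e_J}\vol$. Define $\Psi$ by
\[
\cW^{+I}{}_J\wedge\theta^J=\Psi^{IJ}\vol_J .
\]
The real part of the left side is $\frac12\cW\wedge\theta$. Up to a constant, its imaginary part is dual to the Einstein tensor of $\cW$. So the right sides of \eqref{odeC} and \eqref{odeQ} are linear in $\Psi$. For the same reason $\cM^{+I}{}_J\wedge\theta^J=c_*T^{IJ}\vol_J$ with a constant $c_*$, and therefore
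\begin{equation}\label{Psi}
\Psi^{IJ}\vol_J=\cR^{+I}{}_J\wedge\theta^J-c_*\chi T^{IJ}\vol_J .
\end{equation}
Apply $\mathrm D$. We have $\mathrm D\cR^+=0$, the form $\mathrm D\vol_J$ is linear in $\cQ$, and
\begin{equation}\label{divT}
\nabla_JT^{IJ}=(\rho+p)(X^I+\cC u^I).
\end{equation}
Hence on each side
\begin{equation}\label{dirac}
\nabla_J\Psi^{IJ}=O\big(|\cQ|+\chi|\cC|\big).
\end{equation}

By the third row of \eqref{system}, $\cW^+$ lies in $\Lambda^+\otimes\Lambda^+$. So up to a constant, $\Psi^{IM}$ is the contraction $\cW^{+I}{}_J{}^{JM}$, which is a sum of products of two matrices from $\Lambda^+$. The anticommutator of two such matrices is a scalar, and their commutator lies in $\Lambda^+$. Therefore
\[
\Psi^{IJ}=\lambda\,\mathrm m^{IJ}+a^{IJ},\qquad a\in\Lambda^+ .
\]
We identify $\Psi$ with $(\lambda,a^{01},a^{02},a^{03})\in\mathbb C^4$. Then for a real covector with frame components $(\tau,y)$, the symbol of \eqref{dirac} is, up to sign,
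\[
\mathsf S(\tau,y)(\lambda,a)=\big(\tau\lambda-y\cdot a,\ \ \tau a-\lambda y\pm i\,y\times a\big).
\]
This matrix is Hermitian, with eigenvalues $\tau\pm|y|$. So \eqref{dirac} is symmetric hyperbolic, and $\mathsf S(dt)$ is positive.

It remains to check that no energy is created at $\partial\Omega$. The pull-back of $A$ to $\partial\Omega$ is the same from both sides, because $\curl A\in L^2(\R^3)$. The same then holds for $\cR^+$, and for $\theta$ by \eqref{transport}. The pull-back of $T^{IJ}\vol_J$ is zero, because $p=0$ and $\partial_t$ is tangent. Write the pull-back of $\vol_J$ as $\mathsf n_J\,dt\,dS$, so that $\mathsf n$ is continuous. By \eqref{Psi}, $\mathsf S(\mathsf n)\Psi$ has no jump. Since $\mathsf S(\mathsf n)$ is Hermitian, the energy flux $\langle\mathsf S(\mathsf n)\Psi,\Psi\rangle$ has no jump either.

We add the energy identities for \eqref{dirac} on the two sides and use \eqref{odeC} and \eqref{odeQ}. As $\Psi$, $\cQ$ and $\cC$ vanish at $t=0$, this gives
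\[
\|(\Psi,\cQ,\chi\cC)\|_{L^2}^2\le C\,\cI\|(\Psi,\cQ,\chi\cC)\|_{L^2}^2 .
\]
So all three vanish. Thus $\omega$ is the Levi-Civita connection and $\mathrm{Ric}[\cW]=0$. Neither $d\theta$ nor $d\omega$ has a surface term, since the pull-backs of $\theta$ and $\omega$ are continuous. This proves \eqref{structure}, \eqref{euler} and \eqref{einstein}. The laws \eqref{conservation} follow from \eqref{divT} and $\nabla_I(nu^I)=n\cC$.

\textbf{Step 4: regularity.} Apply Proposition \ref{upgrade} in case (N) for $m=m_0+1,\dots,K$, reducing $T$ finitely many times. We get $Z\in\cX^K$. By \eqref{orders} this gives all of \eqref{regularity} except the last line. For that line, apply Lemma \ref{ellmaxwell} with $s=1$ to $A_t^{(K-1)}$. Its curl lies in $L^2$, and $\mathbf c^{(K-1)},A_t^{(K-2)}\in H^1$, so $A_t^{(K-1)}\in H^1$. By \eqref{maxwell}, $R$ is a smooth function of $A_t$ and $\mathbf c$. Hence $\partial_t^{K-1}R\in H^1$.

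The bounds hold at every time, since by the equations the quantities involved are continuous in $t$ as distributions. Likewise, the function $U$ in \eqref{firstorder} associated with $Z^{(K)}$ lies in $\dom\cD$ at every time, with a uniform bound. This gives \eqref{tracecond}.

\textbf{Step 5: uniqueness.} Any solution satisfying \eqref{regularity} uniformly lies in $\cX^K$, where the bound on $u_{tt}$ comes from $X=0$. It solves \eqref{system} with $Z^\circ=Z$. As in Step 2, the difference $N$ of two solutions solves $\cL N=\cP N$ with $\cP$ subordinate and zero data. So $N$ vanishes for a short time by Proposition \ref{linear}. The argument can be restarted at any time up to which the solutions agree, so they agree on $[0,T]$.
\end{proof}

\begin{remark}\label{necessary}
We justify the two assertions in Remark \ref{comparison}. Consider a solution that satisfies \eqref{regularity} uniformly on a short interval.

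(a) Since $Z\in\cX^K$, Lemma \ref{higher} gives $\cL_0Z^{(K)}\in\cF$. By \eqref{trace}, the associated $U$ lies in $H^1(\cH)\cap L^2(\dom\cD)$. Choose $t_0>0$ with $U(t_0)\in\dom\cD$, and apply Lemma \ref{abstract} backwards from $t_0$. Then $U(0)\in\dom\cD$, which is \eqref{tracecond} at $t=0$.

(b) Let $K=2s-1$, and suppose that $\theta$ and $\omega$ stay bounded in $H^s(\Omega_0)$. Then $d\phi\in H^s$ by $X=0$. Also $\cI(\theta_t\wedge\theta)\in H^s$, by Leibniz's rule and \eqref{ibp}. Insert $du=\theta_t-\omega u$ in the first formula of \eqref{curlN} and integrate in time. This shows that $\varpi\in H^s$, whereas $\Theta$ is only assumed to lie in $H^s$.
\end{remark}

\end{document}
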